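\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\def\Z{\mathbb Z}
\def\inv{^{-1}}
\def\p{\varphi}
\def\til#1{\widetilde{#1}}
\def\HF{\mathbf H\mathfrak F}
\def\LHF{\mathbf{LH}\mathfrak F}
\def\covM{\operatorname{cov}(\mathcal M)}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\numberwithin{equation}{section}

\title[Finite subgroups of $\beta G$]{Finite subgroups of $\beta G$ are trivial for torsion-free linear and soluble groups $G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zelenyuk proved that the Stone--\v Cech compactification $\beta G$ of a countable torsion-free group has no non-trivial finite subgroup, and Protasov described the finite subgroups of $\beta G$ for all countable groups. We remove the countability hypothesis for the groups in Kropholler's class $\LHF$, and so for all abelian, soluble and linear groups. Under Martin's axiom we also remove it for all groups of cardinality less than the continuum. For these groups we determine the automorphisms of finite order of the universal minimal flow.
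\end{abstract}

\maketitle

\section{Introduction}

The multiplication of a discrete group $G$ extends to its Stone--\v Cech compactification $\beta G$, and one of the basic questions about the resulting semigroup is which finite groups it contains. Zelenyuk showed that all finite subgroups of $\beta G$ are trivial if $G$ is countable and torsion-free~\cite{Z97}. Protasov then proved that, for any countable group $G$, each finite subgroup of $\beta G$ is the product of a finite subgroup of $G$ with an idempotent centralizing it~\cite{Protasov}. Accounts of this subject can be found in~\cite[Chapter~7]{HS} and~\cite{Zbook}. The proofs depend on an enumeration of $G$ by the natural numbers, and they leave open the question of what happens for uncountable groups. The closest earlier work on the uncountable case known to us is Zelenyuk's paper~\cite{Z08}. We know of no previous result covering all soluble groups, or all linear groups.

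In this paper we answer the question for a class of groups that contains all soluble groups, all linear groups and all groups of finite cohomological dimension, whatever their cardinality. We do not answer it for completely arbitrary groups.

Our starting point is the proof by Rhodes and Steinberg that closed subgroups of free profinite monoids are projective, and hence torsion-free~\cite{RS}. They convert an embedding problem for a subgroup into one between wreath products, make use there of the freeness of the ambient monoid, and return to the original problem by evaluating at one coordinate. (For groups, they attribute this scheme to~\cite{CKK}.) We apply the same idea to the non-split extension $\Z/p^2\to \Z/p$. Our wreath products are taken over a principal left ideal of $\beta G$, and the freeness we use is that of $\beta G$ as a compact $G$-space.

We need a few definitions; see~\cite{HS} for background. The points of $\beta G$ are the ultrafilters on $G$. The multiplication is such that $x\mapsto xy$ is continuous for all $y\in\beta G$ and $x\mapsto gx$ is continuous for all $g\in G$. If $e\in \beta G$ is an idempotent, then $H_e$ denotes the maximal subgroup of $\beta G$ with identity $e$. Let us say that $G$ has the \emph{root property} if, for every idempotent $e\in\beta G$, every $k\in H_e$ and every $n\geq 1$,
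\[k^n\in Ge\quad\Longrightarrow\quad k\in Ge.\]

Kropholler's hierarchy~\cite{Kropholler} is defined as follows. Let $\mathbf H_0\mathfrak F$ be the class of finite groups. For an ordinal $\alpha>0$, a group belongs to $\mathbf H_\alpha\mathfrak F$ if it acts cellularly on a finite-dimensional contractible CW-complex, so that the stabilizer of each cell fixes the cell pointwise and belongs to $\mathbf H_{\alpha'}\mathfrak F$ for some $\alpha'<\alpha$. The union of these classes is $\HF$, and $\LHF$ consists of the groups whose finitely generated subgroups lie in $\HF$. The class $\HF$ is closed under subgroups, extensions and countable directed unions~\cite{Kropholler}. Consequently, $\LHF$ is closed under subgroups and extensions. It contains all soluble groups, all linear groups over fields, all locally finite groups and all groups of finite virtual cohomological dimension~\cite{Kropholler}.

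Finally, $\covM$ is the least cardinality of a family of dense open subsets of a perfect Polish space having empty intersection. It does not depend on the space. It is uncountable by Baire's theorem, and it equals $2^{\aleph_0}$ under Martin's axiom~\cite{BJ}. We prove two theorems, the second of which builds on the proof of the first and extends it.

\begin{Thm}\label{theorem1}
Every group in $\LHF$ has the root property.
\end{Thm}

\begin{Thm}\label{theorem2}
Suppose that $G$ has a normal subgroup $N\in\LHF$ of index less than $\covM$. Then $G$ has the root property.
\end{Thm}

An element $k$ of a finite subgroup with identity $e$ satisfies $k^n=e\in Ge$ for some $n\geq 1$. Together with Lemma~\ref{frolik}(3) below, the theorems therefore give the promised description.

\begin{Cor}\label{maincor}
Let $G$ be as in Theorem~\ref{theorem2}. Then the finite subgroups of $\beta G$ are exactly the sets $Fe$, where $F$ is a finite subgroup of $G$ and $e$ is an idempotent with $C_G(F)\in e$. Moreover, $Fe\cong F$. In particular, if $G$ is torsion-free, then $\beta G$ has no non-trivial finite subgroup.
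\end{Cor}

The corollary applies, for instance, to every subgroup of the discrete group $\mathrm{GL}_n(\mathbb C)$. Taking $N=1$, we recover the theorems of Zelenyuk and Protasov, which are not used in our proofs, and we see that under Martin's axiom they hold for every group of cardinality less than $2^{\aleph_0}$.

Section~\ref{s:wreath} attaches an embedding problem to a failure of the root property and reduces its solution to finitely generated groups. That section is valid for all groups. Sections~\ref{s:one} and~\ref{s:two} solve the embedding problem under the hypotheses of Theorems~\ref{theorem1} and~\ref{theorem2}. We close with an application to universal minimal flows.

\section{Wreath products and embedding problems}\label{s:wreath}

We use three classical facts. Ellis proved that $G$ acts freely on the left of $\beta G$~\cite{Ellis}. A retract of $\beta G$ is \emph{extremally disconnected}, meaning that open sets have open closures~\cite{Gleason}. Frol\'\i k proved that the fixed points of a homeomorphism of an extremally disconnected compact Hausdorff space form a clopen set~\cite{Frolik}. Our reference for group cohomology is~\cite{Brown}.

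\begin{Lemma}\label{frolik}
Let $e\in\beta G$ be an idempotent and put $L=(\beta G)e$.
\begin{enumerate}
\item The space $L$ is compact and extremally disconnected, and $Ge$ is dense in $L$. The group $H_e$ acts on the right of $L$ by homeomorphisms commuting with $G$.
\item If $gx=xh$ with $g\in G$, $h\in H_e$ and $x\in L$, then the set $\{a\in G\mid a\inv gae=h\}$ belongs to $x$.
\item The set $G_e=\{g\in G\mid C_G(g)\in e\}$ is a subgroup of $G$, and $g\mapsto ge$ is an isomorphism from $G_e$ onto $H_e\cap Ge$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The map $x\mapsto xe$ is a continuous retraction of $\beta G$ onto $L$. Right multiplications by $h\in H_e$ and by its inverse in $H_e$ are mutually inverse continuous maps of $L$. This gives (1).

For (2), the set $V=\{y\in L\mid g\inv yh=y\}$ is clopen by Frol\'\i k's theorem, and it contains $x=xe$. Continuity of the retraction shows that $\{a\in G\mid ae\in V\}\in x$. But $ae\in V$ means that $gae=aeh=ah$.

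As $e$ is a filter, $G_e$ is a subgroup. If $g\in G_e$, then $ge=eg$, because the continuous maps $x\mapsto gx$ and $x\mapsto xg$ agree on $C_G(g)$. Hence $g\mapsto ge$ is a homomorphism $G_e\to H_e$, and it is injective by Ellis's theorem. Conversely, suppose that $g\in G$ and $h=ge\in H_e$. Then $ge=eh$, so (2) yields $\{a\mid a\inv gae=ge\}\in e$. By Ellis's theorem this set is $C_G(g)$.
\end{proof}

Suppose now that $G$ does not have the root property. After replacing an offending element by a suitable power, we have an idempotent $e$, a prime $p$, and elements $k\in H_e\setminus Ge$ and $g\in G$ with $k^p=ge$. For every integer $i$ we have $gk^i=(ge)k^i=k^i(ge)$, whence $C_G(g)\in k^i$ by Lemma~\ref{frolik}(2). Thus the group generated by $k$ lies in $\beta C_G(g)$. The hypotheses of both theorems pass to subgroups, so we replace $G$ by $C_G(g)$ and assume that $g$ is central. \emph{These data, and the notation introduced next, remain fixed until the end of Section~\ref{s:two}.}

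Let $L=(\beta G)e$ and regard $G$ as a group of homeomorphisms of $L$. The homeomorphism $\sigma(x)=xk$ commutes with $G$. It does not belong to $G$, since $\sigma(e)=k\notin Ge$. As $g$ is central in $\beta G$, we have $\sigma^p(x)=xge=gx$. Therefore $\Gamma=\langle G,\sigma\rangle$ admits an epimorphism
\[\chi\colon\Gamma\to\Z/p\qquad\text{with}\qquad \ker\chi=G,\quad \chi(\sigma)=1.\]
For a finite abelian group $A$, let $C(L,A)$ be the group of continuous maps $L\to A$. We make $M=C(L,\Z/p)$ a $\Gamma$-module by setting $\gamma u=u\circ\gamma\inv$.

\begin{Lemma}\label{acyclic}
The group $\Gamma$ acts freely on $L$. Also, $H^n(\Lambda,M)=0$ for every subgroup $\Lambda\leq G$ and every $n\geq 1$.
\end{Lemma}
\begin{proof}
We know that $G$ acts freely. If an element of $\Gamma\setminus G$ fixes $x$, then $bx=xk^i$ for some $b\in G$ and $0<i<p$. Lemma~\ref{frolik}(2) gives $k^i\in Ge$. The group $H_e\cap Ge$ then contains $k^i$ and $k^p$, and so contains $k$. This is a contradiction.

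The inclusion $L\to\beta G$ and the retraction $x\mapsto xe$ are continuous $G$-maps. Hence $M$ is a direct summand of the $G$-module $C(\beta G,\Z/p)=(\Z/p)^G$. If $T$ is a set of right coset representatives for $\Lambda$ in $G$, then $(\Z/p)^G\cong((\Z/p)^T)^\Lambda$ is coinduced, as a $\Lambda$-module, from the trivial subgroup. Shapiro's lemma completes the proof.
\end{proof}

The wreath product $A\wr(L,\Gamma)$ is the set $C(L,A)\times\Gamma$ with the multiplication
\[(u,\gamma)(v,\delta)=(u\circ\delta+v,\gamma\delta).\]
Identify $A$ with the constant maps. Then $\p(\gamma)=(\chi(\gamma),\gamma)$ defines a homomorphism $\Gamma\to\Z/p\wr(L,\Gamma)$. For each subgroup $\Lambda\leq\Gamma$, reduction modulo $p$ gives an embedding problem
\begin{equation}\label{problem}
\begin{array}{ccccccccc}
&&&&&&\Lambda&&\\
&&&&&&\phantom{\scriptstyle\p}\big\downarrow{\scriptstyle\p}&&\\
1&\to&M&\to&\Z/p^2\wr(L,\Gamma)&\to&\Z/p\wr(L,\Gamma)&\to&1.
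\end{array}
\end{equation}
A \emph{weak solution} is a homomorphism $\til\p\colon\Lambda\to\Z/p^2\wr(L,\Gamma)$ lifting $\p$. Conjugation induces on the kernel $M$ the module structure defined above. So a weak solution exists if $H^2(\Lambda,M)=0$, and any two weak solutions are conjugate by an element of $M$ if $H^1(\Lambda,M)=0$.

Call a subgroup $\Lambda\leq\Gamma$ \emph{tame} if there is $f\in M$ such that
\begin{equation}\label{tame}
f(\lambda x)=f(x)+\chi(\lambda)\qquad\text{for all }\lambda\in\Lambda,\ x\in L.
\end{equation}
Observe that \emph{$\Gamma$ is not tame}. Indeed, for $\Lambda=\Gamma$ such a map would be constant on the dense set $Ge$, and hence on $L$, whereas $f(\sigma x)=f(x)+1$. Both theorems will be proved by contradicting this observation. The next lemma is where the idea of~\cite{RS} enters.

\begin{Lemma}\label{key}
The following are equivalent for a subgroup $\Lambda\leq\Gamma$:
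\begin{enumerate}
\item $\Lambda$ is tame;
\item $H^n(\Lambda,M)=0$ for all $n\geq 1$;
\item $H^n(\Lambda,M)=0$ for all sufficiently large $n$;
\item the embedding problem \eqref{problem} has a weak solution.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $\Lambda\leq G$, then all four conditions hold, by Lemma~\ref{acyclic} and because $\chi$ vanishes on $G$. Otherwise, choose $\tau\in\Lambda$ with $\chi(\tau)=1$. Put $\Lambda_0=\Lambda\cap G$ and let $R$ be the ring of $\Lambda_0$-invariant elements of $M$. By Lemma~\ref{acyclic} the Lyndon--Hochschild--Serre spectral sequence collapses, so that
\begin{equation}\label{collapse}
H^n(\Lambda,M)\cong H^n(\Lambda/\Lambda_0,R)\qquad (n\geq 0).
\end{equation}

Assume that $f$ satisfies \eqref{tame}. The characteristic functions of the $p$ fibres of $f$ are orthogonal idempotents of $R$ with sum $1$, and $\Lambda/\Lambda_0$ permutes them regularly. Thus $R$ is induced from the trivial subgroup of the finite group $\Lambda/\Lambda_0$, and (2) follows from \eqref{collapse}. Clearly (2) implies (3). The cohomology of a finite cyclic group has period two in positive degrees. So (3) and \eqref{collapse} give $H^2(\Lambda,M)=0$, which yields (4).

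Suppose, finally, that $\til\p$ is a weak solution. On $\Lambda_0$ there is also the weak solution $\lambda\mapsto(0,\lambda)$. Since $H^1(\Lambda_0,M)=0$, we may conjugate $\til\p$ by an element of $M$ so that $\til\p(\lambda)=(0,\lambda)$ for all $\lambda\in\Lambda_0$. Write $\til\p(\tau)=(u,\tau)$. Applying $\til\p$ to $\tau\lambda=(\tau\lambda\tau\inv)\tau$ shows that $u\circ\lambda=u$ for $\lambda\in\Lambda_0$. As $u\equiv 1\pmod p$, we can write $u=1+pv$ with $v\in R$. Now $\tau^p\in\Lambda_0$, so $(u,\tau)^p=(0,\tau^p)$. This says that $\sum_{i=0}^{p-1}u\circ\tau^i=0$ in $C(L,\Z/p^2)$, or equivalently that
\[\sum_{i=0}^{p-1}v\circ\tau^i=-1\qquad\text{in }M.\]
Put $f=\sum_{i=0}^{p-1}i\,(v\circ\tau^i)\in R$. Using $v\circ\tau^p=v$, we obtain
\[f\circ\tau=\sum_{i=0}^{p-1}(i-1)(v\circ\tau^i)=f+1.\]
Since $\Lambda_0$ and $\tau$ generate $\Lambda$, the map $f$ satisfies \eqref{tame}.
\end{proof}

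Lemma~\ref{key} shows that a weak solution, if there is one, is unique up to conjugacy. This allows us to pass to arbitrary cardinalities, by an argument in the manner of Auslander~\cite{Auslander}.

\begin{Lemma}\label{local}
A subgroup $\Lambda\leq\Gamma$ is tame if all its finitely generated subgroups are tame.
\end{Lemma}
\begin{proof}
We use induction on $\kappa=|\Lambda|$, which we may suppose infinite. Write $\Lambda$ as the union of an increasing chain of subgroups $(\Lambda_\alpha)_{\alpha<\kappa}$, continuous at limit ordinals, whose terms are finitely generated if $\kappa=\aleph_0$ and have cardinality less than $\kappa$ otherwise. Each $\Lambda_\alpha$ is tame, by hypothesis or by induction.

We construct weak solutions $\til\p_\alpha$ on the $\Lambda_\alpha$, each extending its predecessors. Lemma~\ref{key} provides $\til\p_0$, and at limit ordinals we take unions. Given $\til\p_\alpha$, choose any weak solution $\psi$ on $\Lambda_{\alpha+1}$. By Lemma~\ref{key} we have $H^1(\Lambda_\alpha,M)=0$, so some conjugate of $\psi$ by an element of $M$ restricts to $\til\p_\alpha$. Let $\til\p_{\alpha+1}$ be this conjugate. The union of all the $\til\p_\alpha$ is a weak solution on $\Lambda$, and so $\Lambda$ is tame.
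\end{proof}

\section{Proof of Theorem~\ref{theorem1}}\label{s:one}

The proof is an induction along Kropholler's hierarchy. Inductions of this kind have been used to pass from a subgroup of finite index to the whole group in work on Moore's conjecture about projective modules~\cite{ACGK,AM}.

\begin{Lemma}\label{hierarchy}
Every subgroup of $\Gamma$ that belongs to $\LHF$ is tame.
\end{Lemma}
\begin{proof}
By Lemma~\ref{local} it is enough to treat subgroups $\Lambda\in\mathbf H_\alpha\mathfrak F$, which we do by induction on $\alpha$.

Suppose first that $\Lambda$ is finite. It acts freely on the compact zero-dimensional space $L$. So $L$ is covered by clopen sets $V_1,\ldots,V_m$, each of which has pairwise disjoint $\Lambda$-translates. Put
\[V=\bigcup_{j=1}^m\Bigl(V_j\setminus\bigcup_{i<j}\Lambda V_i\Bigr).\]
The clopen sets $\lambda V$ with $\lambda\in\Lambda$ partition $L$. The map $f$ taking the value $\chi(\lambda)$ on $\lambda V$ satisfies \eqref{tame}.

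Now let $\alpha>0$. Then $\Lambda$ acts on a contractible complex of some finite dimension $d$, with cell stabilizers that are tame by induction. The cellular chain complex is an exact sequence of $\Z\Lambda$-modules
\[0\to C_d\to\cdots\to C_0\to\Z\to 0.\]
Here $C_i=\bigoplus_s\Z[\Lambda/\Lambda_s]$, where $s$ runs over orbit representatives of the $i$-cells and $\Lambda_s$ is the stabilizer of $s$. Shapiro's lemma and Lemma~\ref{key} give
\[\operatorname{Ext}^n_{\Z\Lambda}(C_i,M)\cong\prod_sH^n(\Lambda_s,M)=0\qquad(n\geq 1).\]
By dimension shifting, $H^n(\Lambda,M)=0$ for $n>d$. Hence $\Lambda$ is tame by Lemma~\ref{key}.
\end{proof}

If $G\in\LHF$, then its finite extension $\Gamma$ is also in $\LHF$. Lemma~\ref{hierarchy} then shows that $\Gamma$ is tame, which we have seen to be impossible. Theorem~\ref{theorem1} follows.\qed

\section{Proof of Theorem~\ref{theorem2}}\label{s:two}

Here we construct weak solutions directly. The Baire category argument is adapted from the proof that countable group actions are generically hyperfinite, a result going back to Sullivan, Weiss and Wright~\cite{SWW}; see also~\cite{KM}.

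Let $N\in\LHF$ be a normal subgroup of $G$ of index less than $\covM$. It is normal in $\Gamma$ because $\sigma$ commutes with $G$.

\begin{Lemma}\label{covers}
For each $\mu\in\Gamma\setminus N$ there is a finite cover $\mathcal A_\mu$ of $L$ by $N$-invariant clopen sets $A$ satisfying $\mu A\cap A=\emptyset$.
\end{Lemma}
\begin{proof}
Suppose that $\chi(\mu)\neq 0$. The group $\langle N,\mu\rangle$ is an extension of $N$ by a cyclic group. It therefore lies in $\LHF$ and is tame by Lemma~\ref{hierarchy}. The fibres of a map $f$ as in \eqref{tame} form the required cover.

If $\chi(\mu)=0$, then $\mu\in G$ permutes $G/N$ without fixed points. Colouring each cycle of this permutation with three colours, we partition $G$ into three unions $B$ of cosets of $N$, each satisfying $\mu B\cap B=\emptyset$. Intersect their closures in $\beta G$ with $L$.
\end{proof}

By Lemma~\ref{local}, we shall reach a contradiction once we show that every countable subgroup $\Lambda\leq\Gamma$ is tame. We may assume that $\Lambda\not\leq N$. Let
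\[P=\{(\mu,A)\mid\mu\in\Lambda\setminus N,\ A\in\mathcal A_\mu\}.\]
This is a countable set with at least two elements. Giving it the discrete topology, we obtain a perfect Polish space $P^{\mathbb N}$. Fix any map $\til\chi\colon\Lambda\to\Z/p^2$ that reduces to $\chi$ modulo $p$.

To a sequence $\omega=((\mu_n,A_n))_{n\geq1}$ in $P^{\mathbb N}$ we associate maps $\gamma_n\colon L\to\Lambda$ and $w_n\colon L\to\Z/p^2$. Start with $\gamma_0=1$ and $w_0=0$, and put
\[(\gamma_n(x),w_n(x))=\begin{cases}
(\mu_n\gamma_{n-1}(x),\ w_{n-1}(x)+\til\chi(\mu_n))&\text{if }\gamma_{n-1}(x)x\in A_n,\\
(\gamma_{n-1}(x),\ w_{n-1}(x))&\text{otherwise.}
\end{cases}\]
By induction these maps are locally constant and $w_n$ reduces to $\chi\circ\gamma_n$ modulo $p$. They are also $N$-invariant, since $N$ is normal and each $A_n$ is $N$-invariant. For $\lambda\in\Lambda$, the set
\[U_n(\lambda)=\{x\in L\mid\gamma_n(\lambda x)\lambda\in N\gamma_n(x)\}\]
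is therefore clopen and $N$-invariant. If $x\in U_n(\lambda)$, then the points $\gamma_n(x)x$ and $\gamma_n(\lambda x)\lambda x$ are in the same $N$-orbit, so $A_{n+1}$ contains both of them or neither. Consequently $x\in U_{n+1}(\lambda)$ and
\begin{equation}\label{stable}
w_{n+1}(x)-w_{n+1}(\lambda x)=w_n(x)-w_n(\lambda x).
\end{equation}
Let $U(\lambda)=\bigcup_nU_n(\lambda)$.

We claim that, for fixed $x\in L$ and $\lambda\in\Lambda$, the set of $\omega$ for which $x\in U(\lambda)$ is open and dense in $P^{\mathbb N}$. It is open because $U_n(\lambda)$ depends only on the first $n$ terms of $\omega$. For density, suppose that the first $n$ terms are given and that $x\notin U_n(\lambda)$. Then
\[\mu=\gamma_n(\lambda x)\lambda\gamma_n(x)\inv\in\Lambda\setminus N.\]
Choose $A\in\mathcal A_\mu$ containing $\gamma_n(x)x$ and let $(\mu,A)$ be the next term. The point $\gamma_n(\lambda x)\lambda x$ lies in $\mu A$, and hence not in $A$. Thus
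\[\gamma_{n+1}(x)=\mu\gamma_n(x)=\gamma_n(\lambda x)\lambda=\gamma_{n+1}(\lambda x)\lambda,\]
so that $x\in U_{n+1}(\lambda)$. This proves the claim.

Let $T$ be a transversal for $N$ in $G$. Since $|T\times\Lambda|<\covM$, we can fix one sequence $\omega$ such that $te\in U(\lambda)$ for all $t\in T$ and $\lambda\in\Lambda$. Each open set $U(\lambda)$ then contains $NTe=Ge$, and so is dense in $L$.

By \eqref{stable} there is a well-defined continuous map $c_\lambda\colon U(\lambda)\to\Z/p^2$ given by
\[c_\lambda(x)=w_n(x)-w_n(\lambda x)\qquad\text{for }x\in U_n(\lambda).\]
Modulo $p$ this equals $\chi(\gamma_n(x))-\chi(\gamma_n(\lambda x))=\chi(\lambda)$, since $\chi$ vanishes on $N$. The fibres of $c_\lambda$ are finitely many disjoint open sets with dense union. As $L$ is extremally disconnected, their closures form a clopen partition of $L$. So $c_\lambda$ extends to an element of $C(L,\Z/p^2)$, which still reduces to the constant $\chi(\lambda)$.

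Let $\lambda,\nu\in\Lambda$ and let $x$ belong to the dense open set $U(\lambda\nu)\cap U(\nu)\cap\nu\inv U(\lambda)$. For all large $n$,
\begin{align*}
c_\lambda(\nu x)+c_\nu(x)&=\bigl(w_n(\nu x)-w_n(\lambda\nu x)\bigr)+\bigl(w_n(x)-w_n(\nu x)\bigr)\\
&=c_{\lambda\nu}(x).
\end{align*}
By continuity, $c_{\lambda\nu}=c_\lambda\circ\nu+c_\nu$ on all of $L$. Hence $\lambda\mapsto(c_\lambda,\lambda)$ is a weak solution of \eqref{problem}, and $\Lambda$ is tame by Lemma~\ref{key}. This establishes Theorem~\ref{theorem2}.\qed

\section{An application to universal minimal flows}

A \emph{$G$-flow} is a non-empty compact Hausdorff space on which $G$ acts by homeomorphisms. It is \emph{minimal} if all its orbits are dense. If $e$ is an idempotent in the minimal ideal of $\beta G$, then $(\beta G)e$ is the universal minimal $G$-flow, and its automorphisms are precisely the right multiplications by the elements of $H_e$~\cite{JAuslander}. For countably infinite $G$, Zucker showed that every countable group acts faithfully by automorphisms on some minimal $G$-flow~\cite{Zucker}, extending a result of~\cite{GTWZ}. The universal flow is much more restrictive.

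\begin{Lemma}\label{FC}
If $e$ is an idempotent in the minimal ideal of $\beta G$, then $G_e$ consists of the elements of $G$ having finitely many conjugates.
\end{Lemma}
\begin{proof}
It suffices to show that a subgroup $C\leq G$ belongs to $e$ if and only if it has finite index. A homomorphism from $G$ to a finite group extends to a continuous homomorphism on $\beta G$, which sends $e$ to the identity. So every subgroup of finite index belongs to $e$.

Conversely, let $C\in e$. Then $V=\{x\in(\beta G)e\mid C\in x\}$ is a non-empty open set, and by minimality finitely many translates $a_1V,\ldots,a_mV$ cover $(\beta G)e$. For $a\in G$ we have $ae\in V$ if and only if $a\inv C\in e$, that is, if and only if $a\in C$. Hence $G=a_1C\cup\cdots\cup a_mC$.
\end{proof}

If $G$ has the root property, then by Lemma~\ref{frolik}(3) the elements of finite order in $H_e$ are the elements $ge$ with $g\in G_e$ of finite order. By Dietzmann's lemma, an element of $G$ has finite order and finitely many conjugates exactly when it lies in a finite normal subgroup. Combining this with Lemma~\ref{FC} and Theorem~\ref{theorem2} gives our last result.

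\begin{Thm}
Let $G$ be as in Theorem~\ref{theorem2}. Then the automorphisms of finite order of the universal minimal $G$-flow form a group, isomorphic to the union of the finite normal subgroups of $G$.
\end{Thm}

For example, the discrete group $\mathrm{SO}(3)$ is linear, infinite and simple. Its minimal action on the sphere commutes with the antipodal map, but the automorphism group of its universal minimal flow is torsion-free.

\end{document}
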